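\documentclass[12pt]{article}
\usepackage{amssymb}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\K{{\cal K}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\SP{{\mathbb S}}
\def\dom{{\rm dom}}
\def\res{\upharpoonright}
\def\cat{{}^\frown}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large Every Q-set can be MAD}\footnote{
Mathematics Subject Classification 2020: 03E35, 03E17}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\par\centerline{Abstract}\par
An infinite family of infinite subsets of $\omega$ is MAD if it is maximal
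with respect to having pairwise finite intersections. An uncountable set of
reals is a Q-set if all of its subsets are relatively $G_\delta$. We show
that it is consistent with ZFC that Q-sets exist and every one of them is
homeomorphic to a MAD family, regarded as a subspace of $2^\omega$. In the
model there are MAD Q-sets of every uncountable size $\kappa$ with
$2^\kappa=\fc$. We also prove in ZFC that there is a MAD Q-set of size
$\kappa$ iff there is a MAD family of size $\kappa$ and a Q-set of size
$\kappa$. On the other hand, the existence of MAD Q-sets does not imply that
every Q-set is homeomorphic to a MAD family.
\end{quote}

Answering a question of Hru\v s\'ak, Miller \cite{madq} constructed a model
in which some MAD family is a Q-set. The family is generic, it has size
$\omega_1$, and $\fc=\omega_2$. In this paper we show that consistently there
are Q-sets of all the sizes that cardinal arithmetic permits and \emph{every}
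Q-set is homeomorphic to a MAD family (Theorem \ref{main}). We also determine
exactly when a MAD Q-set exists: this happens iff $\fa<\fq$
(Theorem \ref{zfc}). Here $\fa$ is the least size of a MAD family and $\fq$ is
the least uncountable cardinal which is not the size of a Q-set, see
\cite{BMZ}. Theorem \ref{neg} then shows that the statement ``every Q-set is
homeomorphic to a MAD family'' is independent of ZFC $+$ $\fa<\fq$.

The two conjectures of \cite{madq}, on $\sigma$-sets and concentrated sets,
were proved by Brendle and Piper \cite{BP}. We know of no earlier
strengthening of the theorem on Q-sets. We get our Q-sets from Cohen reals, as
do Fleissner and Miller \cite{FM} and Brendle \cite{Q}. To keep families
maximal we use the Fr\'echet-linked sets of Mej\'\i a \cite{mejia} and
Brendle, Cardona, and Mej\'\i a \cite{BCM}. The coding in Theorem \ref{zfc} is
a variation on the one that T\"ornquist \cite{torn} used to turn a
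$\Sigma^1_2$ MAD family into a $\Pi^1_1$ one.

We identify $P(\omega)$ with $2^\omega$ and write $x=^*y$ when $x$ and $y$
differ in only finitely many places. Recall that $\fp\leq\fb\leq\fa$, that an
uncountable subset of a Q-set is a Q-set, and that $2^\kappa=\fc$ if there is
a Q-set of size $\kappa$.

\begin{theorem}\label{main}
Suppose $\theta$ is an uncountable regular cardinal and $\lambda$ is an
infinite cardinal with $\lambda^\theta=\lambda$. Then there is a ccc extension
in which $\fp=\fa=\theta$, $\fc=\lambda$, and the following hold.
\begin{enumerate}
\item[(a)] There is a MAD Q-set of size $\kappa$ iff $\theta\leq\kappa$ and
$2^\kappa=\fc$.
\item[(b)] If $X$ is any Q-set and $\A$ is any MAD family of the same size,
then by changing each element of $\A$ on a finite set one obtains a MAD family
homeomorphic to $X$.
\end{enumerate}
In particular, when $\theta=\omega_1$, Q-sets exist and every Q-set is
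homeomorphic to a MAD family.
\end{theorem}
\proof
We first add MAD families of all the required sizes. Then we add Q-sets which
are unrelated to these families, and at the same time we make every small
function a countable union of continuous ones. This last property is what ties
the Q-sets to the MAD families, so we begin with it.

\begin{center}
Finite changes
\end{center}

Define. A function is $\sigma$-continuous iff its domain is the union of
countably many sets, not necessarily Borel, on each of which it is continuous.
Following Banakh \cite{banakh}, let $\fc_\sigma$ be the largest cardinal
$\kappa\leq\fc$ such that every function from a subset of $2^\omega$ of size
less than $\kappa$ into $2^\omega$ is $\sigma$-continuous. (He uses the real
line. This makes no difference, since sets of size less than $\fc$ are
zero-dimensional.) It is proved in \cite{banakh} that every set of reals of
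size less than $\fc_\sigma$ is meager and has measure zero.

\begin{lemma}\label{finite}
Suppose $X$ is a Q-set, $|X|<\fc_\sigma$, and $f:X\to 2^\omega$ is one-to-one.
Then there is a homeomorphic embedding $g:X\to 2^\omega$ such that
$g(x)=^*f(x)$ for every $x\in X$.
\end{lemma}
\proof
Both $f$ and $f^{-1}$ are $\sigma$-continuous, and $f[X]$ is meager and null.
So $X$ is the union of countably many sets, each of which is mapped by $f$
homeomorphically onto a nowhere dense null set. Every subset of $X$ is a
relative $F_\sigma$, so we may take these sets $F_n$, $n<\omega$, to be closed
in $X$.

A \emph{node} is a pair $(D,u)$ where $D$ is a nonempty clopen subset of $X$
and $u\in 2^{<\omega}$. Let $n(D)$ be the least $n$ with
$D\cap F_n\neq\emptyset$ and put $F_D=D\cap F_{n(D)}$. The node is
\emph{settled} iff $f(x)\res|u|$ is the same for all $x\in F_D$.

We build a tree of nodes with root $(X,\langle\rangle)$. Suppose $(D,u)$ is on
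level $j$. First choose an open set $O\supseteq f[F_D]$ as follows.
\begin{enumerate}
\item If $(D,u)$ is settled, let $s$ be the common value of $f(x)\res|u|$.
Take a proper extension $s^*$ of $s$ with $[s^*]\cap f[F_D]=\emptyset$, and
put $O=[s]\setminus[s^*]$.
\item Otherwise let $O$ have measure at most $2^{-|u|-1}$.
\end{enumerate}
Consider the strings $t$ such that $|t|>|u|$, $[t]\subseteq O$, and the set
$\{x\in F_D:t\subseteq f(x)\}$ is nonempty and all its elements have the same
restriction to $j$. Let the $s_i$ list the minimal such strings. They are
pairwise incomparable, and the $[s_i]$ cover $f[F_D]$ because $f$ is a
homeomorphism on $F_D$.

Next choose pairwise incomparable proper extensions $u_i$ and $u^*$ of $u$
with $|u_i|=|s_i|$. In case 1 get them from the $s_i$ and $s^*$ by replacing
the initial segment $s$ with $u$. In case 2 put $u^*=u\cat 1$ and choose the
$u_i\supseteq u\cat 0$ in order of increasing length. There is always room
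since $\sum_i 2^{-|s_i|}\leq 2^{-|u|-1}$.

A nonempty closed subset of a zero-dimensional separable metric space is a
retract \cite[7.3]{kechris}, so fix a retraction $r:D\to F_D$. The sets
$$D_i=\{y\in D: y\res j=r(y)\res j \mbox{ and } s_i\subseteq f(r(y))\},$$
$$D^*=\{y\in D: y\res j\neq r(y)\res j\}$$
form a clopen partition of $D$. The successors of $(D,u)$ are the $(D_i,u_i)$
together with $(D^*,u^*)$, if $D^*\neq\emptyset$. Note that
$$D_i\cap F_D=\{x\in F_D:s_i\subseteq f(x)\}\neq\emptyset.$$
Hence $n(D_i)=n(D)$, the node $(D_i,u_i)$ is settled, and all elements of
$D_i$ have the same restriction to $j$. Also $n(D^*)>n(D)$, since $D^*$ misses
$F_D$.

For $x\in X$ let $(D^j,u^j)$ be the node on level $j$ with $x\in D^j$ and put
$g(x)=\bigcup_j u^j$. Since $|u^j|\geq j$, the map $g$ is continuous. The
sequence $n(D^j)$ is nondecreasing, and it is bounded because $x$ belongs to
some $F_n$. Say it has the value $n$ for all $j\geq j_0$. From level $j_0$ on
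the branch of $x$ never passes to a starred successor, so the diameters of the
$D^j$ tend to zero. Each of them meets the closed set $F_n$, and therefore
$x\in F_n$. For $j>j_0$ the node $(D^j,u^j)$ is settled and $x\in F_{D^j}$, so
$u^{j+1}$ agrees with $f(x)$ on the interval $[|u^j|,|u^{j+1}|)$. Thus
$g(x)=^*f(x)$.

Finally, the strings on any one level are pairwise incomparable, so the
preimage of $[u^j]$ under $g$ is $D^j$. These sets form a neighborhood base at
$x$. Hence $g$ is one-to-one and its inverse is continuous. This proves the
lemma.

\begin{center}
The MAD families
\end{center}

Let $\mu$ be the least cardinal with $\lambda^\mu>\lambda$. Then
$\theta<\mu\leq{\rm cf}(\lambda)$ and $\lambda^{<\mu}=\lambda$. For the
cardinals $\kappa$ with $\theta\leq\kappa<\mu$ take disjoint sets $J_\kappa$
of size $\kappa$, and let $J$ be their union. We use the forcing of Hechler
\cite{hechler} on all the $J_\kappa$ at once.

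\bigskip
Define. A condition $p\in\HH$ consists of a finite set $F_p\subseteq J$, a
number $N_p<\omega$, and a function $p:F_p\times N_p\to 2$. Put $q\leq p$ iff
\begin{enumerate}
\item $F_q\supseteq F_p$, $N_q\geq N_p$, $q\supseteq p$, and
\item for every $\kappa$ and every $i$ with $N_p\leq i<N_q$ there is at most
one $\alpha\in F_p\cap J_\kappa$ with $q(\alpha,i)=1$.
\end{enumerate}
By a $\Delta$-system argument $\HH$ is ccc. Let $V_1$ be the extension by
$\HH$, where still $\lambda^{<\mu}=\lambda$. Let $a_\alpha$ be the set of $i$
such that $p(\alpha,i)=1$ for some $p$ in the generic filter. Then each
$\A_\kappa=\{a_\alpha:\alpha\in J_\kappa\}$ is an almost disjoint family of
$\kappa$ infinite sets.

\bigskip
Define (\cite{mejia,BCM}). A set of conditions is Fr-linked iff for every
sequence $\langle p_i:i<\omega\rangle$ from the set, some condition $q$ forces
that $p_i\in G$ for infinitely many $i$. Equivalently, each extension of $q$
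is compatible with infinitely many $p_i$. A poset is $\sigma$-Fr-linked iff it
is a countable union of Fr-linked sets. It is $\theta$-Fr-Knaster iff for any
conditions $p_\xi$, $\xi<\theta$, there is $I\subseteq\theta$ of size $\theta$
such that $\{p_\xi:\xi\in I\}$ is Fr-linked.

\bigskip
An Fr-linked set contains no infinite antichain, so $\sigma$-Fr-linked posets
are ccc. The next two lemmas are a version of the preservation theorem for MAD
families in \cite{BCM}. We include their proofs.

\begin{lemma}\label{rich}
In $V_1$, for every uncountable $I\subseteq J_\kappa$ there is a set $b$, the
union of a finite set and finitely many elements of $\A_\kappa$, such that
every finite subset of $\omega\setminus b$ is contained in $a_\alpha$ for some
$\alpha\in I$.
\end{lemma}
\proof
Suppose $p$ forces that $\dot I\subseteq J_\kappa$ is uncountable. For
$\xi<\omega_1$ choose $p_\xi\leq p$ and distinct $\alpha_\xi\in F_{p_\xi}$
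such that $p_\xi$ forces $\alpha_\xi\in\dot I$. We may assume that
$N_{p_\xi}=N$ is constant, that the $F_{p_\xi}$ form a $\Delta$-system whose
root $F$ contains no $\alpha_\xi$, and that all $p_\xi$ have the same
restriction $p^*$ to $F\times N$. Then $p^*\leq p$. We show that $p^*$ forces
the conclusion for
$$b=N\cup\bigcup\{a_\beta:\beta\in F\cap J_\kappa\}.$$

Suppose $q\leq p^*$ forces that the finite set $s$ misses $b$. We may assume
$s\subseteq N_q$. Pick $\xi$ with $F_{p_\xi}\cap F_q=F$. Extend $q\cup p_\xi$
to a function $r$ on $(F_q\cup F_{p_\xi})\times N_q$ by putting
$r(\alpha_\xi,i)=1$ for $i\in s$ and making all other new values $0$. Clearly
$r\leq q$. Also $r\leq p_\xi$, because $q\leq p^*$ and $q(\beta,i)=0$ for
$\beta\in F\cap J_\kappa$ and $i\in s$. And $r$ forces
$s\subseteq a_{\alpha_\xi}$. This proves the lemma.

\begin{lemma}\label{preserve}
Each $\A_\kappa$ is MAD in every extension of $V_1$ by a $\theta$-Fr-Knaster
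poset.
\end{lemma}
\proof
Suppose $p$ forces that $\tau\subseteq\omega$ is infinite and almost disjoint
from every element of $\A_\kappa$. For $\alpha\in J_\kappa$ choose
$p_\alpha\leq p$ and $m_\alpha$ such that $p_\alpha$ forces
$\tau\cap a_\alpha\subseteq m_\alpha$. There is $I\subseteq J_\kappa$ of size
$\theta$ on which $m_\alpha$ has a constant value $m$ and such that
$\{p_\alpha:\alpha\in I\}$ is Fr-linked. Take $b$ from Lemma \ref{rich} and
choose $\alpha_i\in I$ with $\{0,\ldots,i\}\setminus b\subseteq a_{\alpha_i}$.
Some $q$ forces that infinitely many $p_{\alpha_i}$ are in $G$. Then $q$
forces both $p\in G$ and $\tau\subseteq b\cup m$. This is a contradiction, and
the lemma is proved.

\begin{center}
Two forcings
\end{center}

The first is the standard forcing for making a set a relative $F_\sigma$,
except that rational points may always be used in its conditions. Let
$E\subseteq 2^\omega$ be the set of eventually zero sequences.

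\bigskip
Define. For $Y\subseteq 2^\omega$, a condition $r\in\QQ(Y)$ is a finite subset
of
$$(\omega\times 2^{<\omega})\cup(\omega\times(Y\cup E))$$
such that $s\not\subseteq y$ whenever $(n,s),(n,y)\in r$, where $s$ is a
string and $y$ is a real. The order is reverse inclusion.

\bigskip
Conditions with the same pairs $(n,s)$ are compatible, and $\QQ(Y)$ is
$\sigma$-centered. Let $U_n$ be the union of the $[s]$ such that $(n,s)$
occurs in the generic filter. By density, each $y\in Y$ is outside some $U_n$,
and each ground model real not in $Y\cup E$ is in every $U_n$.

The second forcing adds a set on which a given function is continuous.

\bigskip
Define. For $Z\subseteq 2^\omega$ and $f:Z\to 2^\omega$, put
$(T,F,B)\in\SP(f)$ iff
\begin{enumerate}
\item $T\subseteq 2^{<\omega}\times 2^{<\omega}$, $F\subseteq Z$, and
$B\subseteq 2^\omega$ are finite,
\item $F\cap B=\emptyset$, and
\item if $(s,t)\in T$ and $s\subseteq z\in F$, then $t\subseteq f(z)$.
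\end{enumerate}
Put $(T',F',B')\leq(T,F,B)$ iff $T'\supseteq T$, $F'\supseteq F$,
$B'\supseteq B$, and no element of $B$ extends $s$ for any
$(s,t)\in T'\setminus T$.

\bigskip
Let $Z^G$ be the union of the sets $F$ which occur in the generic filter.
Given $(T,F,B)$, $z\in F$, and $k<\omega$, we may add $(z\res m,f(z)\res k)$
to $T$ as soon as $z\res m$ is an initial segment of no other element of
$F\cup B$. Hence $f$ is continuous on $Z^G$.

The sets $B$ played no role in this. They are there so that a sequence of
conditions has a limit even when its points converge to something outside $Z$,
or to a discontinuity of $f$. The next proof is modeled on Miller's
compactness argument for eventually different forcing \cite{mcat}.

\begin{lemma}\label{linked}
$\SP(f)$ is $\sigma$-Fr-linked.
\end{lemma}
\proof
Fix $T$ and $m$. It is enough to show that the conditions $(T,F,B)$ in which
the elements of $F\cup B$ have distinct restrictions to $m$ form an Fr-linked
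set. Let $p_i=(T,F_i,B_i)$ be such conditions. Passing to a subsequence, we
may assume that $F_i\cup B_i=\{y_i^l:l<k\}$, listed without repetition, where
for each $l$
\begin{enumerate}
\item neither $y_i^l\res m$ nor the truth value of $y^l_i\in F_i$ depends on
$i$, and
\item $\langle y_i^l:i<\omega\rangle$ is constant or one-to-one, and converges
to some $y^l$.
\end{enumerate}
The $y^l$ are distinct. Let $F$ be the set of those $y^l$ whose sequence is
constant and lies in the $F_i$, and let $B$ be the set of the other $y^l$.
Then $q=(T,F,B)$ is a condition.

Suppose $(T',F',B')\leq q$. If $y^l\in B$, then $y^l\notin F'$ and $y^l$
extends no $s$ with $(s,t)\in T'\setminus T$. Both properties are open, so
they hold of $y^l_i$ for all large $i$. Thus for large $i$ they hold of every
element of $B_i\cup(F_i\setminus F)$. For large $i$ we also have
$F_i\cap B'=\emptyset$, since $F\subseteq F'$ and the other elements of $F_i$
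come from one-to-one sequences. For such $i$,
$$(T',\;F'\cup F_i,\;B'\cup B_i)$$
is a condition extending both $(T',F',B')$ and $p_i$. This proves the lemma.

\begin{center}
The iteration
\end{center}

Work in $V_1$. Let $\PP_0$ be the poset of finite partial functions $\sigma$
from $\mu$ to $2^{<\omega}$, ordered by coordinatewise extension. It adds a
set $C=\{c_\alpha:\alpha<\mu\}$ of Cohen reals, which is disjoint from $E$.
Continue with a finite support iteration
$\langle\PP_\gamma:\gamma\leq\lambda\rangle$. The poset used at stage $\gamma$
is of one of three types, and the type is chosen in $V_1$.
\begin{enumerate}
\item It is $\QQ(Y_\gamma)$ for some $Y_\gamma\subseteq C$.
\item It is $\SP(f_\gamma)$ for some $f_\gamma$.
\item It is the usual $\sigma$-centered poset adding a pseudointersection to a
family with the strong finite intersection property, indexed by an ordinal
$\eta_\gamma<\theta$ chosen in $V_1$. Its underlying set is
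$[\omega]^{<\omega}\times[\eta_\gamma]^{<\omega}$.
\end{enumerate}
All the $\PP_\gamma$ are ccc and have dense subsets of size at most $\lambda$.
Since $\lambda^{<\mu}=\lambda$ and ${\rm cf}(\lambda)\geq\mu$, standard
bookkeeping ensures the following for the final model. Every subset of $C$ of
size less than $\mu$ is some $Y_\gamma$. Every function of size less than
$\mu$ from reals to reals is $f_\gamma$ for infinitely many $\gamma$, with the
same name each time. Every family of fewer than $\theta$ sets with the strong
finite intersection property is used at a stage of type 3.

At each stage of type 2 or 3 fix a name for a cover of the poset by Fr-linked
sets, indexed by a set in $V_1$ of size less than $\theta$. For type 2 use
Lemma \ref{linked}, and for type 3 use singletons. Write $\sigma^p$ for the
$\PP_0$ part of a condition $p$. The support of $p$ is the set of stages
$\gamma<\lambda$ at which $p$ is nontrivial.

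\bigskip
Define. A condition $p$ is \emph{decided} iff for each $\gamma$ in its
support:
\begin{enumerate}
\item If $\gamma$ has type 2 or 3, then $p\res\gamma$ decides the index of one
of the Fr-linked sets containing $p(\gamma)$.
\item If $\gamma$ has type 1, then there is a finite set $r^p(\gamma)$ of
pairs $(n,s)$ with $s\in 2^{<\omega}$, $(n,y)$ with $y\in E$, and $(n,\alpha)$
with $\alpha\in\dom(\sigma^p)$, such that $p\res\gamma$ forces that
$p(\gamma)$ is $r^p(\gamma)$ with each $\alpha$ replaced by $c_\alpha$.
Moreover $s$ and $\sigma^p(\alpha)$ are incomparable whenever
$(n,s),(n,\alpha)\in r^p(\gamma)$.
\end{enumerate}
The requirement at $\gamma$ can be met by strengthening $p\res\gamma$, and it
persists when $p\res\gamma$ is strengthened further. So, by induction on the
largest element of the support, the decided conditions are dense.

\begin{lemma}\label{knaster}
$\PP_\lambda$ is $\theta$-Fr-Knaster.
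\end{lemma}
\proof
Let $p_\xi$, $\xi<\theta$, be given. We may assume they are decided. After
thinning out to a subfamily of size $\theta$ we have:
\begin{enumerate}
\item The supports form a $\Delta$-system with root $R$.
\item The sets $\dom(\sigma^{p_\xi})=F\cup\{\alpha^\xi_l:l<k\}$ form a
$\Delta$-system with root $F$. Neither $\sigma=\sigma^{p_\xi}\res F$ nor
$s_l=\sigma^{p_\xi}(\alpha^\xi_l)$ depends on $\xi$.
\item For $\gamma\in R$ of type 2 or 3, the index decided by
$p_\xi\res\gamma$ does not depend on $\xi$.
\item For $\gamma\in R$ of type 1,
$r^{p_\xi}(\gamma)=r_\gamma\cup\{(n,\alpha^\xi_l):(n,l)\in e_\gamma\}$, where
$r_\gamma$ and $e_\gamma$ do not depend on $\xi$ and each $\alpha$ mentioned
in $r_\gamma$ is in $F$.
\end{enumerate}
We show that this subfamily is Fr-linked. It is enough to consider a sequence
from it with distinct indices, which we relabel as
$\langle p_i:i<\omega\rangle$. Strengthen $p_i$ by appending $i$ zeros to each
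$\sigma^{p_i}(\alpha^i_l)$. By recursion we define $q$, with $\sigma^q=\sigma$
and support contained in $R$, so that for every $\gamma\leq\lambda$ the
condition $q\res\gamma$ forces that
$$W_\gamma=\{i:p_i\res\gamma\in G_\gamma\}\mbox{ is infinite.}$$
This holds for $\gamma=0$ because the sets $\{\alpha^i_l:l<k\}$ are pairwise
disjoint.

Suppose it holds for $\delta$, and $[\delta,\delta')$ misses $R$. Let
$r\leq q\res\delta'$. Then $r\res\delta$ is compatible with $p_i\res\delta$
for infinitely many $i$. For all but finitely many $i$ the supports of $r$ and
$p_i$ are disjoint on $[\delta,\delta')$. Hence $r$ is compatible with
$p_i\res\delta'$ for infinitely many $i$, and it holds for $\delta'$.

Since $R$ is finite, it remains to pass from $\gamma$ to $\gamma+1$ when
$\gamma\in R$. Work in $V_1[G_\gamma]$ where $q\res\gamma\in G_\gamma$. We
need a condition $q(\gamma)$ forcing that infinitely many of the
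$p_i(\gamma)$, $i\in W_\gamma$, are in the generic filter. For types 2 and 3
it exists because these conditions all lie in one Fr-linked set.

For type 1 put $y_l=s_l\cat 000\cdots\in E$ and
$$q(\gamma)=r_\gamma\cup\{(n,y_l):(n,l)\in e_\gamma\},$$
reading $c_\alpha$ for $\alpha$ in $r_\gamma$. This is a condition, since
$s_l$ is incomparable with $s$ whenever $(n,l)\in e_\gamma$ and
$(n,s)\in r_\gamma$. Let $r\leq q(\gamma)$. If $(n,s)\in r$ and
$(n,l)\in e_\gamma$, then $s\not\subseteq y_l$. For $i\in W_\gamma$ the reals
$c_{\alpha^i_l}$ and $y_l$ agree below $i$, so
$s\not\subseteq c_{\alpha^i_l}$ once $i\geq|s|$. Therefore
$r\cup p_i(\gamma)$ is a condition for all large $i\in W_\gamma$. This proves
the lemma.

\bigskip
We can now finish the proof of the theorem. Work in the extension of $V_1$ by
$\PP_\lambda$. Counting names, and using that new reals are added at $\lambda$
stages, we get $2^\kappa=\lambda$ for all infinite $\kappa<\mu$. Also
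$2^\mu\geq\lambda^\mu>\lambda$. So $\fc=\lambda$, and for infinite $\kappa$ we
have $2^\kappa=\fc$ iff $\kappa<\mu$.

By Lemmas \ref{preserve} and \ref{knaster} every $\A_\kappa$ is MAD. The
stages of type 3 give $\fp\geq\theta$, so $\fp=\fa=\theta$. The stages of type
1 make every subset of $C$ of size less than $\mu$ an $F_\sigma$ in $C$. Hence
$C_\kappa=\{c_\alpha:\alpha<\kappa\}$ is a Q-set for every uncountable
$\kappa<\mu$.

Suppose $f:Z\to 2^\omega$ and $|Z|<\mu$. Then $\SP(f)$ is used at infinitely
many stages. Given $z\in Z$ and a condition, we can extend the condition by
$(\emptyset,\{z\},\emptyset)$ at one of any fixed $\omega$ of these stages,
since supports are finite. So the corresponding sets $Z^G$ cover $Z$, and $f$
is $\sigma$-continuous. Thus $\fc_\sigma\geq\mu$.

For (b), note that $|X|<\mu\leq\fc_\sigma$. Apply Lemma \ref{finite} to a
bijection $f:X\to\A$. The family $g[X]$ is obtained from $\A$ by finite
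changes, so it is MAD, and it is homeomorphic to $X$. In (a) the two
conditions on $\kappa$ are necessary, and if they hold we apply (b) to
$C_\kappa$ and $\A_\kappa$. Finally, if $\theta=\omega_1$, then for every
Q-set $X$ we can apply (b) to $X$ and $\A_{|X|}$.
\qed

\bigskip
Remark. The hypothesis on $\lambda$ cannot be weakened: if there is a MAD
Q-set, then $\fc^{\fa}=\fc$. By (a) and (b), in our model every MAD family
whose size does not already rule it out becomes a Q-set after finite changes.

\bigskip
Remark. In the model $\fb=\theta<\mu\leq\fc_\sigma$. This gives a negative
answer to Problem 3 of Banakh \cite{banakh}, which asks whether
$\fc_\sigma\leq\fb$.

\bigskip
If we ask only for a continuous bijection in place of a homeomorphism, then no
forcing is needed.

\begin{theorem}\label{zfc}
For every MAD family $\A$ and every $X\subseteq 2^\omega$ of the same size
there is a MAD family $\B$ and a continuous bijection from $\B$ onto $X$.
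Consequently, there is a MAD Q-set of size $\kappa$ iff there is a MAD family
of size $\kappa$ and a Q-set of size $\kappa$. In particular, a MAD Q-set
exists iff $\fa<\fq$.
\end{theorem}
\proof
We build $\B$ on the countable set $\omega\times 3$. As in \cite{torn}, the
idea is to let each element of $\A$ give rise to two sets, each of which codes
a real. Define $d$ on the nonempty proper subsets of $3=\{0,1,2\}$ by
$$d(\{0\})=d(\{1,2\})=d(\{2\})=0,\qquad d(\{1\})=d(\{0,2\})=d(\{0,1\})=1.$$
For all $i,j<2$ there is a $t$ with $d(t)=i$ and $d(3\setminus t)=j$.

Consider the sets of the form
$$b=\bigcup_{k<\omega}\{n_k\}\times t_k$$
where $n_0<n_1<\cdots$ and each $t_k$ is a nonempty proper subset of $3$. For
such a $b$ let $\pi(b)=\langle d(t_k):k<\omega\rangle$. The map $\pi$ is
continuous on these sets, since $b\cap((n_k+1)\times 3)$ determines
$\pi(b)(k)$.

Write $\A=\{a_\alpha:\alpha<\kappa\}$ and
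$X=\{x_\alpha^i:\alpha<\kappa,\ i<2\}$ without repetitions. For each $\alpha$
choose $t_k$ with $d(t_k)=x^0_\alpha(k)$ and $d(3\setminus t_k)=x^1_\alpha(k)$.
Let $n_0<n_1<\cdots$ list $a_\alpha$ and put
$$b^0_\alpha=\bigcup_{k<\omega}\{n_k\}\times t_k,\qquad
b^1_\alpha=(a_\alpha\times 3)\setminus b^0_\alpha.$$
Then $\pi(b^i_\alpha)=x^i_\alpha$, so $\pi$ maps
$\B=\{b^i_\alpha:\alpha<\kappa,\ i<2\}$ bijectively onto $X$. The family $\B$
is almost disjoint. The projection to $\omega$ of an infinite
$z\subseteq\omega\times 3$ has infinite intersection with some $a_\alpha$, and
then $z$ has infinite intersection with $b^0_\alpha$ or $b^1_\alpha$. So $\B$
is MAD.

If $X$ is a Q-set, then every ${\cal Y}\subseteq\B$ is the preimage of the
relative $G_\delta$ set $\pi[{\cal Y}]$, so $\B$ is a Q-set. This gives the
nontrivial direction of the second statement. The third follows because
$\fa<\fq$ says exactly that there is a Q-set of size $\fa$.
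\qed

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\fa=\omega_1$ and there is a Q-set, then there is a MAD family all
of whose finite powers are Q-sets.
\item The same holds if $\fd=\omega_1$ and there is a Q-set. In particular,
there is a MAD Q-set in the model of Judah and Shelah \cite{JS}.
\item If $\fb=\fa$, then there is a MAD family which is a $\lambda$-set, i.e.,
every countable subset of it is a relative $G_\delta$.
\end{enumerate}
\end{corollary}
\proof
Przymusi\'nski \cite{prz} proved that if there is a Q-set, then there is a set
$X$ of size $\omega_1$ all of whose finite powers are Q-sets. With $\B$ as in
Theorem \ref{zfc}, $\B^n$ has a continuous bijection onto $X^n$, which gives
(1). Part (2) follows from (1) and the theorem of Pelayo G\'omez
\cite{pelayo} that $\fd=\omega_1$ implies $\fa=\omega_1$. (That paper is a
recent preprint, and nothing else here depends on it.) In the model of
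\cite{JS} there is a Q-set and $\fd=\omega_1$. For (3), apply Theorem
\ref{zfc} to Rothberger's $\lambda$-set of size $\fb$, see \cite{survey}.
\qed

\bigskip
Our last theorem shows that the bijection in Theorem \ref{zfc} cannot in
general be made a homeomorphism, even for Q-sets.

\begin{theorem}\label{neg}
Suppose $\lambda$ is an infinite cardinal with $\lambda^{\omega_1}=\lambda$.
Then there is a ccc extension in which $2^{\omega_1}=\fc=\lambda$ and, for
every uncountable $\kappa$ with $2^\kappa=\fc$, there is a MAD Q-set of size
$\kappa$ and also a Q-set of size $\kappa$ no continuous image of which is a
MAD family.
\end{theorem}
\proof
Repeat the construction for Theorem \ref{main} with $\theta=\omega_1$, using
only stages of type 1. The cardinal arithmetic is as before, and Lemmas
\ref{preserve} and \ref{knaster} still apply. So for every uncountable
$\kappa<\mu$ the family $\A_\kappa$ is MAD and $C_\kappa$ is a Q-set. By
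Theorem \ref{zfc} there is a MAD Q-set of size $\kappa$. We show that no
continuous image of a subset of $C$ is MAD. The Claim below is proved by
exchanging values of the generic reals, as in \cite{madq} and \cite{Q}.

\bigskip
\noindent{\bf Claim}. For every open $W\subseteq 2^\omega\times 2^\omega$ in
the extension there is a countable $Z\subseteq\mu$ and a countable family $\K$
of subsets of $2^\omega$ with the following property. If
$\alpha,\beta\in\mu\setminus Z$ are distinct and $(c_\alpha,c_\beta)\notin W$,
then there are $K,L\in\K$ such that $c_\alpha\in K$, $c_\beta\in L$, and
$(K\times L)\cap W=\emptyset$.

\medskip
Proof: Let $G$ be the generic filter and let $U^\gamma_n$ be the open sets
added at stage $\gamma$. Fix a name $\dot W$ for $W$. In $V_1$ let $\Sigma$ be
a countable set of decided conditions which contains, for all strings $s$ and
$t$, a maximal antichain deciding ``$[s]\times[t]\subseteq\dot W$''. Let $Z$
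be the union of the sets $\dom(\sigma^q)$ for $q\in\Sigma$, and let $\Gamma$
be the union of their supports. Let $\K$ consist of the sets
$$[s]\setminus\bigcup\{U^\gamma_n:(\gamma,n)\in e\}$$
where $s\in 2^{<\omega}$ and $e\subseteq\Gamma\times\omega$ is finite.

Given $\alpha$ and $\beta$, take a decided $p\in G$ which forces
$(c_\alpha,c_\beta)\notin\dot W$ and has $\alpha,\beta\in\dom(\sigma^p)$. Put
$$K=[\sigma^p(\alpha)]\setminus
\bigcup\{U^\gamma_n:\gamma\in\Gamma,\ (n,\alpha)\in r^p(\gamma)\},$$
where $r^p(\gamma)=\emptyset$ for $\gamma$ outside the support of $p$. Define
$L$ in the same way from $\beta$. Then $c_\alpha\in K$ and $c_\beta\in L$.

Suppose $(x,y)\in(K\times L)\cap W$. There are $s\subseteq x$, $t\subseteq y$,
and $q\in\Sigma\cap G$ such that $q$ forces $[s]\times[t]\subseteq\dot W$. Let
$m$ exceed the lengths of $s$, $t$, and all strings occurring in $p$ or $q$.
Define $\sigma$ on $\dom(\sigma^p)\cup\dom(\sigma^q)$ by
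$$\sigma(\alpha)=x\res m,\qquad\sigma(\beta)=y\res m,\qquad
\sigma(\xi)=c_\xi\res m\ \mbox{ otherwise.}$$
It extends $\sigma^p$. It also extends $\sigma^q$, because $q$ mentions
neither $\alpha$ nor $\beta$. Put $r(\gamma)=r^p(\gamma)\cup r^q(\gamma)$.

We check that $(n,u),(n,\xi)\in r(\gamma)$ implies that the string $u$ is
incomparable with $\sigma(\xi)$. For $\xi\neq\alpha,\beta$ this is because
$p,q\in G$, so that $u\not\subseteq c_\xi$. Suppose $\xi=\alpha$. Then
$(n,\alpha)\in r^p(\gamma)$. If $(n,u)\in r^p(\gamma)$, then $u$ is already
incomparable with $\sigma^p(\alpha)$. If $(n,u)\in r^q(\gamma)$, then
$\gamma\in\Gamma$ and $[u]\subseteq U^\gamma_n$, while $x\notin U^\gamma_n$
since $x\in K$. So $u$ is incomparable with $x\res m$. The case $\xi=\beta$ is
symmetric. The requirement on the pairs $(n,w)$ with $w\in E$ holds because
$p,q\in G$.

It follows by induction on the stages that the finite objects $\sigma$ and $r$
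define a condition below both $p$ and $q$. Indeed, its restriction to $\gamma$
extends $p\res\gamma$ and $q\res\gamma$, and hence forces $c_\xi\in Y_\gamma$
for each $\xi$ mentioned in $r(\gamma)$. This condition forces
$(c_\alpha,c_\beta)\in[s]\times[t]\subseteq\dot W$, contrary to the choice of
$p$. The Claim is proved.

\bigskip
Now suppose $X\subseteq C$, $h:X\to P(\omega)$ is continuous, and $\A=h[X]$ is
MAD. Choose open sets $O_n\subseteq 2^\omega$ with
$X\cap O_n=\{x\in X:n\in h(x)\}$. Apply the Claim to each of the sets
$$W_k=\bigcup_{n\geq k}O_n\times O_n,$$
and let $Z$ and $\K$ be the unions of the countable sets so obtained. Put
$\A_0=\{h(c_\alpha):\alpha\in Z,\ c_\alpha\in X\}$, and for $K\in\K$ put
$H_K=\{n:K\cap O_n\neq\emptyset\}$.

Let $a=h(c_\alpha)$ and $a'=h(c_\beta)$ be distinct elements of
$\A\setminus\A_0$. Since $a\cap a'$ is finite, $(c_\alpha,c_\beta)\notin W_k$
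for some $k$. For the sets $K$ and $L$ given by the Claim we have
$a\subseteq H_K$, $a'\subseteq H_L$, and $H_K\cap H_L\subseteq k$. So, listing
the $H_K$ as $\{H_j:j<\omega\}$, we have:

\medskip
\noindent $(*)$ For any distinct $a,a'\in\A\setminus\A_0$ there is a $j$ such
that $a\subseteq H_j$ and $a'\cap H_j$ is finite.

\medskip
We finish with a diagonalization in the style of Mathias \cite{mathias}. Call
a set large iff it has infinite intersection with uncountably many elements of
$\A$. Starting with $z_0=\omega$, let $z_{j+1}$ be one of $z_j\cap H_j$ and
$z_j\setminus H_j$ which is large. By $(*)$, at most one element of
$\A\setminus\A_0$ has infinite intersection with every $z_j$. Let
$\{b_j:j<\omega\}\subseteq\A$ include this element, if it exists, and all of
$\A_0$. Since $z_j$ is large we can choose
$$n_j\in z_j\setminus(b_0\cup\cdots\cup b_j)$$
with $n_0<n_1<\cdots$. The set $\{n_j:j<\omega\}$ is almost disjoint from each
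$b_j$. It is almost contained in each $z_j$, so it is almost disjoint from all
the other elements of $\A$ as well. Thus $\A$ is not maximal.
\qed

\bigskip
Remark. Theorem \ref{main} gives MAD Q-sets of singular size, but the value of
$\fa$ in it is always regular. By Theorem \ref{zfc}, the case it leaves open
is a question about cardinal invariants alone.

\begin{question}
Is it consistent that $\fa$ is singular and $\fa<\fq$?
\end{question}

\end{document}
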